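\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newcommand{\cP}{\mathbf{P}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\coNP}{\mathbf{coNP}}
\newcommand{\BPP}{\mathbf{BPP}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\vars}{vars}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\title{Separating $\cP$ from $\NP\cap\coNP$\\ for Read-$k$-Times Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A read-$k$-times branching program tests each variable at most $k$ times on every path. Jukna, Razborov, Savick\'y and Wegener proved in 1999 that $\cP\ne\NP\cap\coNP$ for read-once programs. Their function becomes easy when a second reading is allowed. To our knowledge, the question has remained open for every $k\ge2$.

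We prove the separation for all $k$, and even against bounded-error randomized programs. For every fixed $k$ we give an explicit monotone function on $N$ variables that needs randomized read-$k$-times programs of size $2^{\Omega(N)}$, although both the function and its negation have nondeterministic \emph{read-once} programs of size $O(N\log N)$. A single family with polynomial-size nondeterministic programs works for all $k$ up to $\sqrt{\log N/\log\log N}$.

The same argument applies to unrestricted programs of linear length over a domain of constant size. It gives functions that can be both verified and refuted in one pass with logarithmic space, but need linear space to be computed in time $kN$. Such functions have large monochromatic rectangles of both colours, so the usual rectangle arguments do not apply. Instead we stop the computation just before it can notice a planted witness.
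\end{abstract}

\tableofcontents

%-----------------------------------------------------------------------------
\section{Introduction}

Suppose that both answers to a problem have proofs that are easy to check. Is the problem then easy to solve? For Turing machines this is the question of $\cP$ versus $\NP\cap\coNP$, and in several concrete models the answer is yes. Small nondeterministic communication protocols for a function and its negation give a deterministic protocol with quadratic overhead \cite{AUY83}. Small DNFs for a function and its negation give a decision tree of quasi-polynomial size \cite{EH89}.

Branching programs are the standard nonuniform model for time and space, and here the answer changes. Jukna, Razborov, Savick\'y and Wegener \cite{JRSW99} found a function $f$ that requires deterministic read-once programs of exponential size, while $f$ and $\neg f$ have nondeterministic read-once programs of polynomial size. Jukna \cite{Juk05} later obtained a related separation for best-partition communication complexity.

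The function of \cite{JRSW99} computes an address and outputs the input bit stored there. It is hard because that bit may have been read already. One repeated test removes the difficulty, and so does randomness, even with zero error \cite{Sau01}. This leaves open whether the separation is a peculiarity of read-once computation.

Exponential lower bounds are known in much stronger models. They hold for read-$k$-times programs, including nondeterministic and randomized ones \cite{BRS93,Oko93,Sau98,Tha98}, and for unrestricted programs of linear length \cite{BJS01,Ajt05,BSSV03}; see \cite{Weg00} for background. These proofs follow a common plan. A small program yields a large rectangle on which the function is constant or nearly constant, and the function is chosen to have no such rectangle of at least one colour. A function in $\NP\cap\coNP$ is covered by few rectangles of \emph{each} colour, so it cannot be treated in this way. We know of no earlier separation of $\cP$ from $\NP\cap\coNP$ for read-$k$-times programs with $k\ge2$, or for programs of linear length.

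We prove both separations, the second over a domain of constant size. The bounds are collected in Table~\ref{table:results}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|c|c|c|}
\hline
Statement & Randomized model & Lower bound & $f$ & $\neg f$\\
\hline
Theorem~\ref{th:main} & read-$k$, fixed $k$ & $2^{\Omega(N)}$ & $O(N\log N)$ & $O(N)$\\
Corollary~\ref{cor:single} & read-$k$, $k\le\sqrt{\log N/\log\log N}$ & $2^{N^{1-o(1)}}$ & $N^{O(1)}$ & $O(N\log N)$\\
Theorem~\ref{th:main-length} & length $kN$, fixed $k$, $|D|=O_k(1)$ & $2^{N}$ & $O(N\log N)$ & $O(N)$\\
\hline
\end{tabular}
\end{center}
\caption{The separations. The last two columns give the sizes of nondeterministic read-once programs.}
\label{table:results}
\end{table}

%----------------------------------------------
\subsection{Our results and methods}

\subsubsection{A separation for read-$k$-times programs}

As usual, ``read-$k$-times'' restricts all paths of a program, including those that no input follows. Randomized programs may err with probability $1/3$.

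\begin{theorem}\label{th:main}
There is a constant $C$ such that for all $k\ge1$ and $N\ge Ck^{12}$ there is an explicit monotone function $f\colon\{0,1\}^N\to\{0,1\}$ with the following properties.
\begin{enumerate}
\item[(a)] The function $f$ has a nondeterministic read-once program of size $2^{O(k^2\log(2k))}N\log N$, and $\neg f$ has one of size $O(k^2N)$.
\item[(b)] Every randomized read-$k$-times program for $f$ has size at least $\frac12\exp\bigl(N/(C4^kk^8)\bigr)$.
\end{enumerate}
\end{theorem}

Letting $k$ grow slowly gives one family for all constants at once.

\begin{corollary}\label{cor:single}
There is an explicit family of monotone functions $f_N$ such that $f_N$ and $\neg f_N$ have nondeterministic read-once programs of polynomial size, and every randomized read-$k$-times program for $f_N$ with $k\le\sqrt{\log N/\log\log N}$ has size $2^{N^{1-o(1)}}$. In particular, $\NP\cap\coNP\not\subseteq\BPP$, and hence $\cP\ne\NP\cap\coNP$, for read-$k$-times programs for every $k$.
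\end{corollary}

The function is simple. Split a $d$-regular bipartite expander, with $d=\Theta(k^2)$, into perfect matchings $M_1,\dotsc,M_d$. The input is a set of vertices, and the question is whether this set contains an edge of \emph{every} matching. A positive answer is certified by $d$ edges. A negative answer is certified by naming one matching and scanning it.

This is the tribes function of communication complexity \cite{JKS03}, except that its $d$ set intersection instances share their variables. Combinations of easy 2-DNFs with shared variables were used by Beame, Li, Roy and Suciu \cite{BLRS17} to prove read-once lower bounds, though their functions are easy with two passes. Expanders play a similar role to ours in the lower bounds of \cite{BCMS14}. A disjunction of ordered programs with different variable orders was recently used to show that unambiguous read-once programs are not closed under negation \cite{Neg26}.

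\subsubsection{A separation for programs of linear length}

For variables with a larger domain we need no restriction on how the program reads its input.

\begin{theorem}\label{th:main-length}
For every $k\ge1$ there is a domain $D=\{0,1\}^\ell$, where $\ell=2^{O(k)}$, such that for infinitely many $N$ there is an explicit function $F\colon D^N\to\{0,1\}$ with the following properties.
\begin{enumerate}
\item[(a)] The functions $F$ and $\neg F$ have nondeterministic read-once programs of sizes $O_k(N\log N)$ and $O_k(N)$, respectively.
\item[(b)] Every randomized program for $F$ of length at most $kN$ has size greater than $2^N$.
\end{enumerate}
\end{theorem}

The logarithm of the size of a program is its space. Thus each answer can be checked in one pass with space $O(\log N)$, while finding the answer in time $kN$ takes space $N$.

\subsubsection{Stopping before a matching is checked}

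Following \cite{BRS93,BJS01}, we cut each computation into a few stages, each depending on a small set of variables that we call its \emph{scope}. An edge is \emph{exposed} if its two ends lie in a common scope. By expansion, one computation exposes a noticeable part of only a few matchings.

We compare a distribution $\mu$ on positive inputs, which contain one edge of each matching, with distributions $\mu_j$ on negative inputs, in which the edge of $M_j$ is missing. Under $\mu_j$ the program may well expose all of $M_j$, and it then rejects correctly. This is why complete computations give no contradiction by themselves.

We therefore stop the program as soon as it has exposed a small constant fraction of $M_j$. The key step (Lemma~\ref{lem:plant}) shows that the stopped computation has almost the same distribution under $\mu$ as under $\mu_j$. A correct program must often reach the stopping point under $\mu_j$, so it often does so under $\mu$. This holds for every $j$, whereas one computation can reach only a few of the $d$ stopping points.

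The outline resembles the proof that a randomized decision tree must query most of its sensitive blocks \cite{Nis91}, with exposing a matching in the role of a query. The planting step rests on Razborov's corruption lemma for set disjointness \cite{Raz92}. We need its constant to be close to $1$, as in the version of Braun, Fiorini, Pokutta and Steurer \cite{BFPS15}. Lemma~\ref{lem:rect} is a variant of these results. We prove it directly, using the conditioning argument of \cite{Raz92,BJKS04}.

\subsection{Further research}

\paragraph{Boolean programs of linear length.}
Theorem~\ref{th:main-length} needs a domain that grows with $k$, and we do not obtain the separation for unrestricted Boolean programs of length $kN$. Our distributions are too sparse for that model: a program has time to inspect all neighbours of every $1$ that it sees. A proof would presumably need a denser distribution and the techniques of \cite{Ajt05,BSSV03}.

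\paragraph{Larger $k$.}
Our lower bound remains exponential in a power of $N$ for $k\le(1/2-\varepsilon)\log_2N$, but in this range our nondeterministic program for $f$ has quasi-polynomial size. Can it be made polynomial for $k=\Theta(\log N)$?

\paragraph{Unambiguous programs.}
Our nondeterministic programs can have many accepting paths. Does the separation hold for every $k$ when both are required to be unambiguous?

%=============================================================================
\section{Basic definitions}

\subsection{Basic notation}

We write $[d]=\{1,\dotsc,d\}$ and $t^+=\max\{t,0\}$. The number of ones in $x$ is $|x|$, and $\one_R$ is the indicator of a set $R$. We use the function
\[
\varphi(t)=t\sqrt{\ln(1/t)},\qquad \varphi(0)=0 .
\]
It is continuous and nonnegative on $[0,1]$. It is also concave, since its derivative $\sqrt{\ln(1/t)}-1/(2\sqrt{\ln(1/t)})$ is decreasing. Consequently, if $\rho_1,\dotsc,\rho_K\ge0$ sum to $1$, then
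\begin{equation}\label{eq:phi-sum}
\sum_i\varphi(\rho_i)\le K\varphi(1/K)=\sqrt{\ln K}.
\end{equation}

\subsection{Branching programs}

A \emph{branching program} over a domain $D$ is a directed acyclic graph with one source. Its sinks are labelled $0$ or $1$. Every other node is labelled by a variable and has one outgoing arc for each element of $D$. An input determines a path from the source to a sink, whose label is the output. Unless stated otherwise, $D=\{0,1\}$.

The \emph{size} of a program is its number of nodes. Its \emph{length} is the maximum number of queries made on an input. A program is \emph{read-$k$-times} if each variable labels at most $k$ nodes of every directed path, and \emph{read-once} if this holds with $k=1$.

A \emph{nondeterministic} program may also contain unlabelled guessing nodes. It accepts an input if some sequence of guesses leads to a $1$-sink. Its size counts both nodes and arcs.

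A \emph{randomized} program for $f$ is a probability distribution over deterministic programs that outputs $f(x)$ with probability at least $2/3$ for every $x$. Bounds on its size, length or number of readings apply to each program in the support. This includes programs with coin-tossing nodes, since all their coins can be tossed in advance.

\subsection{The function}

A \emph{matched graph} with parameters $(n,d)$ is a simple $d$-regular bipartite graph with sides $U,V$ of size $n$, together with a partition of its edges into perfect matchings $M_1,\dotsc,M_d$. Every regular bipartite graph has such a partition, and one can be found in polynomial time.

\begin{definition}
For a matched graph $G$, define $f_G\colon\{0,1\}^{U\cup V}\to\{0,1\}$ by
\[
f_G(x)=\bigwedge_{j=1}^d\ \bigvee_{uv\in M_j}(x_u\land x_v).
\]
An edge $uv$ is \emph{full} in $x$ if $x_u=x_v=1$.

Let $\ell G$ consist of $\ell$ disjoint copies of $G$, with the $j$-th matching being the union of the copies of $M_j$. The function $F_{G,\ell}$ is $f_{\ell G}$, with the $\ell$ copies of each vertex grouped into one variable over $D=\{0,1\}^\ell$. It has $2n$ variables, and $F_{G,1}=f_G$.
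\end{definition}

We call $G$ an \emph{expander} if the second singular value of its biadjacency matrix is at most $2\sqrt d$. Apart from standard inequalities and the density of primes congruent to $1$ modulo $4$, the following is the only outside result that we need.

\begin{theorem}[\cite{LPS88}]\label{th:lps}
Let $p,q$ be primes congruent to $1$ modulo $4$, with $q>p^2$. There is a simple connected $(p+1)$-regular graph, constructible in polynomial time, all of whose eigenvalues other than $\pm(p+1)$ have absolute value at most $2\sqrt p$. It is either bipartite with $q(q^2-1)$ vertices or non-bipartite with $q(q^2-1)/2$ vertices.
\end{theorem}

Taking the bipartite double cover in the second case, we obtain an expander with parameters $n=q(q^2-1)/2$ and $d=p+1$.

\begin{lemma}\label{lem:mixing}
Let $G$ be an expander with parameters $(n,d)$, and let $d\ge(2000k)^2$. Suppose that the vertex sets $S_1,\dotsc,S_t$ have size at most $n/\sqrt d$ each and total size at most $2kn$. Then at most $dn/800$ edges have both ends in a common $S_i$.
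\end{lemma}
\begin{proof}
By the expander mixing lemma, the number of edges between $A\subseteq U$ and $B\subseteq V$ is at most $d|A||B|/n+2\sqrt{d|A||B|}$. Hence $S_i$ contains at most
\[
\frac{d|S_i|^2}{4n}+\sqrt d\,|S_i|\le\frac54\sqrt d\,|S_i|
\]
edges. The sum over $i$ is at most $\frac52kn\sqrt d\le dn/800$.
\end{proof}

%=============================================================================
\section{Both answers can be checked in one pass}

Since $f_G$ has a DNF with $n^d$ terms, a polynomial upper bound for fixed $d$ is immediate. Colour coding removes $d$ from the exponent of $n$.

\begin{theorem}\label{th:upper}
Let $G$ be a matched graph with parameters $(n,d)$, where $d\ge2$. Then $\neg F_{G,\ell}$ has a nondeterministic read-once program of size $O(4^\ell dn)$, and $F_{G,\ell}$ has one of size $2^\ell(d\ell)^{O(d)}n\log n$.
\end{theorem}
\begin{proof}
For $\neg F_{G,\ell}$, guess $j$ and go through the edges $uv$ of $M_j$. For each edge read both variables, and reject if they have a $1$ in the same coordinate. Accept at the end. This reads each variable at most once and uses $O(4^\ell)$ arcs per edge.

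For $F_{G,\ell}$, define a \emph{piece} to be a nonempty connected set of edges of $G$, at most one from each matching, with a coordinate in $[\ell]$ assigned to each edge. A piece is \emph{satisfied} if, for each of its edges, both ends have a $1$ in the assigned coordinate. This can be tested by reading each vertex of the piece once. A piece can be grown from one vertex in at most $d$ steps, each choosing a vertex already present, a matching and a coordinate. Hence there are at most $n(d\ell)^{O(d)}$ pieces.

If $F_{G,\ell}$ has value $1$, choose one witnessing edge in each matching and split these edges into connected components. We obtain at most $d$ vertex-disjoint satisfied pieces that together meet every matching. They have at most $2d$ vertices in total.

Fix a family $\mathcal C$ of colourings $U\cup V\to[d]$ such that every colouring of $2d$ vertices extends to a member of $\mathcal C$. There are at most $(2nd)^{2d}$ such partial colourings, and a random colouring extends a given one with probability $d^{-2d}$. By the union bound we can take $|\mathcal C|=d^{O(d)}\log n$.

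The program guesses $\chi\in\mathcal C$ and then runs for $d$ rounds, storing a set $J\subseteq[d]$ that is initially empty. In round $c$ it either does nothing or guesses a piece inside $\chi^{-1}(c)$. In the latter case it rejects if the piece is not satisfied, and otherwise adds to $J$ the indices of the matchings that the piece meets. It accepts if $J=[d]$ at the end.

Acceptance clearly implies that $F_{G,\ell}$ has value $1$. Conversely, some $\chi\in\mathcal C$ makes the pieces above monochromatic with distinct colours, and this gives an accepting path. Different rounds read disjoint sets of variables, so the program is read-once. For each choice of $\chi$, $c$, $J$ and a piece it has $O(2^\ell d)$ arcs, which gives the size bound.
\end{proof}

%=============================================================================
\section{A lower bound for scope trees}\label{sec:trees}

In this section $H$ is a matched graph with parameters $(n,d)$, where $n\ge40d^2$. We do not assume that it is an expander.

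\subsection{Scope trees and the hard distributions}

\begin{definition}[Scope tree]
A \emph{scope tree} is a finite rooted tree with leaves labelled $0$ or $1$. Each arc carries a set of variables, its \emph{scope}, and a Boolean \emph{test} that depends only on these variables. Every input that reaches an inner node passes the test of exactly one outgoing arc, and continues along that arc. The output is the label of the leaf that it reaches.
\end{definition}

Different arcs out of one node may have different scopes. The inputs that reach a given node are exactly those passing all tests on the path to it. They form a \emph{product set}, by which we mean a set
\[
R=\{x : g_1(x)=\dotsb=g_t(x)=1\},
\]
given together with scopes $S_1,\dotsc,S_t$ such that $g_i$ depends only on the variables in $S_i$.

\begin{definition}[Exposed edge]
A list of scopes \emph{$h$-exposes} an edge $uv$ if some scope contains both $u$ and $v$, or if one of $u,v$ belongs to more than $h$ scopes of the list.
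\end{definition}

Let $\Omega$ be the set of inputs in which the full edges are pairwise vertex-disjoint and each matching contains exactly one full edge. Define $\Omega_j$ in the same way, except that $M_j$ contains no full edge. Then $f_H=1$ on $\Omega$ and $f_H=0$ on $\Omega_j$. These sets are nonempty. Indeed, we can choose one edge from each matching greedily so that no two chosen edges meet or are joined by an edge, since each choice excludes at most $2d$ edges of any other matching.

Put
\[
\lambda=\frac1{80d},\qquad w(x)=\lambda^{|x|},\qquad w(A)=\sum_{x\in A}w(x).
\]
Let $\mu$ and $\mu_j$ be the probability distributions proportional to $w$ on $\Omega$ and $\Omega_j$, respectively. Both lower bounds of the paper follow from the next theorem.

\begin{theorem}\label{th:tree}
Let $h\ge1$, and let $\T$ be a scope tree on the variables of $f_H$ with at most $K$ nodes. Suppose that
\begin{enumerate}
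\item[(i)] every scope has size at most $n/20$;
\item[(ii)] the scopes on any path from the root to a leaf $h$-expose at most $dn/400$ edges;
\item[(iii)] $\ln K\le2^{-28}\,n/(4^hd^3)$.
\end{enumerate}
Then
\begin{equation}\label{eq:tree}
\mu(\T^{-1}(0))\ \ge\ \frac1d\sum_{j=1}^d\mu_j(\T^{-1}(0))-\frac3{10}.
\end{equation}
In particular, no distribution over such trees computes $f_H$ with error at most $1/3$.
\end{theorem}

The proof occupies the rest of the section. We start with two facts about the distributions.

\begin{lemma}\label{lem:basic}
For every $j$ we have $w(\Omega)\le\lambda^2n\,w(\Omega_j)$ and $\E_{x\sim\mu_j}|x|\le2\lambda n+2d$.
\end{lemma}
\begin{proof}
Given $y\in\Omega$, let $e$ be its full edge in $M_j$, and obtain $x$ by setting both ends of $e$ to $0$. The other full edges are disjoint from $e$, so $x\in\Omega_j$. The map $y\mapsto(x,e)$ is injective and $w(y)=\lambda^2w(x)$. This proves the first claim.

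For the second, fix a vertex $z$ and consider the inputs of $\Omega_j$ in which $z$ has value $1$ but lies on no full edge. Setting $z$ to $0$ maps them injectively into $\Omega_j$ and divides their weights by $\lambda$. So they have probability at most $\lambda$. There are $2n$ vertices, and fewer than $2d$ of them lie on full edges.
\end{proof}

\subsection{Planting in a rectangle}

Let $0<\delta\le1/2$. The distribution $\nu_0$ on pairs $(\xi,\eta)\in\{0,1\}^m\times\{0,1\}^m$ chooses the coordinates $(\xi_i,\eta_i)$ independently. Each equals $(0,0)$ with probability $1-\delta$, and equals $(1,0)$ or $(0,1)$ with probability $\delta/2$ each. For $i\in[m]$, the distribution $\nu_i$ is the same, except that $(\xi_i,\eta_i)=(1,1)$.

\begin{lemma}\label{lem:rect}
Let $A,B\subseteq\{0,1\}^m$ and $\rho=\nu_0(A\times B)$. Then
\[
\sum_{i=1}^m\nu_i(A\times B)\ \ge\ m\rho-\frac6\delta\sqrt m\,\varphi(\rho).
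\]
\end{lemma}
\begin{proof}
We generate $\nu_0$ by first choosing \emph{owners} $O\in\{1,2\}^m$ uniformly. If $O_i=1$, then $\eta_i=0$, and $\xi_i=1$ with probability $\delta$. If $O_i=2$, the roles are exchanged. Given $O$, all bits are independent. Put $a=\Pr[\xi\in A\mid O]$ and $b=\Pr[\eta\in B\mid O]$, so that $\rho=\E[ab]$.

For $\beta\in\{0,1\}$, let $a_{i,\beta}$ be the probability that $\xi\in A$ when $\xi_i$ is set to $\beta$ and the other bits are drawn according to $O$. Define $b_{i,\beta}$ in the same way. These quantities do not depend on $O_i$, and $\nu_i(A\times B)=\E[a_{i,1}b_{i,1}]$. If $O_i=1$, then
\[
a=(1-\delta)a_{i,0}+\delta a_{i,1},\qquad b=b_{i,0},
\]
and symmetrically if $O_i=2$. Averaging over $O_i$ gives
\[
\rho=\E[a_{i,0}b_{i,0}]+\frac\delta2\,\E\bigl[(a_{i,1}-a_{i,0})b_{i,0}+a_{i,0}(b_{i,1}-b_{i,0})\bigr].
\]
We also have
\[
a_{i,1}b_{i,1}\ge\min\{a_{i,0},a_{i,1}\}\min\{b_{i,0},b_{i,1}\}
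\ge a_{i,0}b_{i,0}-(a_{i,0}-a_{i,1})^+b_{i,0}-a_{i,0}(b_{i,0}-b_{i,1})^+ .
\]
Combining the last two displays,
\begin{equation}\label{eq:one-coordinate}
\nu_i(A\times B)\ \ge\ \rho-\E\bigl[|a_{i,1}-a_{i,0}|\,b_{i,0}\bigr]-\E\bigl[a_{i,0}\,|b_{i,1}-b_{i,0}|\bigr].
\end{equation}

We now sum the first error term over $i$. Fix $O$ with $a>0$, and for each $i$ with $O_i=1$ let $\theta_i=\Pr[\xi_i=1\mid O,\ \xi\in A]$. Then $\delta a_{i,1}=a\theta_i$ and $(1-\delta)a_{i,0}=a(1-\theta_i)$, so
\[
|a_{i,1}-a_{i,0}|=\frac{a\,|\theta_i-\delta|}{\delta(1-\delta)}\le\frac{2a}\delta\,|\theta_i-\delta|.
\]
Conditioning $\xi$ on $A$ produces a distribution at relative entropy $\ln(1/a)$ from a product distribution. This is at least the sum of the relative entropies of the marginals. By Pinsker's inequality, $2\sum_{i:O_i=1}(\theta_i-\delta)^2\le\ln(1/a)$. The Cauchy--Schwarz inequality now gives
\[
\sum_{i:O_i=1}|a_{i,1}-a_{i,0}|\,b\ \le\ \frac{\sqrt{2m}}\delta\,ab\sqrt{\ln(1/a)}\ \le\ \frac{\sqrt{2m}}\delta\,\varphi(ab).
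\]
If $a=0$, then the left side vanishes and the same bound holds. The bit $O_i$ is uniform and independent of $a_{i,0},a_{i,1},b_{i,0}$, and $b=b_{i,0}$ when $O_i=1$. Hence, by concavity,
\[
\sum_{i=1}^m\E\bigl[|a_{i,1}-a_{i,0}|\,b_{i,0}\bigr]
=2\,\E\Bigl[\sum_{i:O_i=1}|a_{i,1}-a_{i,0}|\,b\Bigr]
\le\frac{2\sqrt{2m}}\delta\,\varphi(\rho).
\]
The second error term in \eqref{eq:one-coordinate} is bounded in the same way, and $4\sqrt2<6$.
\end{proof}

\subsection{Planting in a product set}

A product set need not be a rectangle with respect to the two sides of $M_j$. It becomes one if we fix all variables outside a suitable random part of $M_j$. We choose this part so that all unexposed edges are equally likely to be included. The main term in the resulting bound therefore suffers no loss depending on $h$.

\begin{lemma}\label{lem:plant}
Let $R$ be a product set whose scopes $h$-expose $c$ edges of $M_j$, and let $\rho=\mu_j(R)$. Then
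\[
(1+2\lambda)\,\mu(R)\ \ge\ \Bigl(1-\frac cn\Bigr)\rho-\frac dn\,\E_{x\sim\mu_j}\bigl[\,|x|\,\one_R(x)\bigr]-\frac6\lambda\sqrt{\frac{2d\cdot4^h}n}\;\varphi(\rho).
\]
\end{lemma}
\begin{proof}
Call an edge $uv\in M_j$ \emph{free} in $x$ if every neighbour of $u$ or $v$, other than $u$ and $v$ themselves, has value $0$. At most $d|x|$ edges of $M_j$ are not free. For $e\in M_j$, let $W_e$ be the total weight of the inputs in $\Omega\cap R$ in which $e$ is full. Thus $\sum_{e\in M_j}W_e=w(\Omega\cap R)$.

\medskip\noindent\emph{Step 1: choosing a part of the matching.}
Each edge of $M_j$ is joined by edges of $H$ to at most $2(d-1)$ other edges of $M_j$. We can therefore colour $M_j$ with $2d$ colours so that edges of the same colour are never joined. Choose a colour uniformly, and give each scope of $R$ to Alice or to Bob independently and uniformly.

Consider an unexposed edge $uv\in M_j$, where $u\in U$ and $v\in V$ lie in $h_u$ and $h_v$ scopes. Call it \emph{eligible} if it has the chosen colour, all scopes containing $u$ went to Alice, and all scopes containing $v$ went to Bob. No scope contains both ends, so this has probability $2^{-h_u-h_v}/(2d)$. Since $h_u,h_v\le h$, we may put each eligible edge into a set $I$ with probability $2^{h_u+h_v}4^{-h}$. Every unexposed edge of $M_j$ then belongs to $I$ with probability exactly
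\[
\gamma=\frac1{2d\cdot4^h},
\]
and no exposed edge does. In Steps 2 and 3 we fix the outcome of these choices.

\medskip\noindent\emph{Step 2: cells.}
Let $I(x)$ be the set of edges of $I$ that are free in $x$. Edges of $I$ are not joined to one another, so $I(x)$ is determined by the variables outside the ends of $I$. We can therefore partition $\Omega_j$ into \emph{cells}, putting $x'$ into the cell of $x$ if it agrees with $x$ outside the ends of the edges in $I(x)$.

Fix a cell $Z$. Let $m$ be the common value of $|I(x)|$ on $Z$, and write $\xi$ and $\eta$ for the values of the $U$-ends and the $V$-ends of these $m$ edges. All other neighbours of these ends have value $0$. So whatever $\xi$ and $\eta$ are, the only edges at these ends that can be full are the $m$ edges themselves. This has two consequences.
\begin{itemize}
\item The cell consists of all $3^m$ assignments in which none of the $m$ edges is full. The distribution $\mu_j$ conditioned on $Z$ is $\nu_0$, with $\delta=2\lambda/(1+2\lambda)\in[\lambda,1/2]$.
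\item The assignments in which only the $i$-th of these edges is full belong to $\Omega$. Their total weight is $\lambda^2w(Z)/(1+2\lambda)$, and their normalized weights are given by $\nu_i$.
\end{itemize}
Alice's scopes contain no variable of $\eta$, and Bob's scopes contain no variable of $\xi$. Hence, once the other variables are fixed as in $Z$, membership in $R$ is a condition of the form $(\xi,\eta)\in A\times B$. This holds for all pairs $(\xi,\eta)$, including those with a full edge.

\medskip\noindent\emph{Step 3: summing over the cells.}
Put $\rho_Z=\mu_j(R\mid Z)$ and $\kappa=\lambda^2w(\Omega_j)/(1+2\lambda)$. By Lemma~\ref{lem:rect}, the inputs of $\Omega\cap R$ that arise from $Z$ as above have total weight at least
\[
\kappa\,\mu_j(Z)\Bigl(m\rho_Z-\frac6\lambda\sqrt{|I|}\,\varphi(\rho_Z)\Bigr).
\]
Each such input $y$ has its full edge of $M_j$ in $I$. It also determines $Z$, since it determines $I(y)$ and the values outside the ends of $I(y)$. So no input is counted twice. Summing over the cells and using the concavity of $\varphi$, we obtain
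\begin{equation}\label{eq:fixed-I}
\sum_{e\in I}W_e\ \ge\ \kappa\Bigl(\E_{x\sim\mu_j}\bigl[\,|I(x)|\,\one_R(x)\bigr]-\frac6\lambda\sqrt{|I|}\,\varphi(\rho)\Bigr).
\end{equation}

\medskip\noindent\emph{Step 4: averaging over $I$.}
Take the expectation of \eqref{eq:fixed-I} over the choices of Step 1. The left side becomes at most $\gamma\,w(\Omega\cap R)$. For each $x$, at least $n-c-d|x|$ edges of $M_j$ are both free and unexposed, so $\E_I|I(x)|\ge\gamma(n-c-d|x|)$. Also $\E_I\sqrt{|I|}\le\sqrt{\gamma n}$. After dividing by $\gamma$ we get
\[
w(\Omega\cap R)\ \ge\ \kappa\Bigl((n-c)\rho-d\,\E_{x\sim\mu_j}\bigl[\,|x|\,\one_R(x)\bigr]-\frac6\lambda\sqrt{\frac n\gamma}\;\varphi(\rho)\Bigr).
\]
By Lemma~\ref{lem:basic}, $w(\Omega\cap R)=\mu(R)\,w(\Omega)\le(1+2\lambda)\,n\kappa\,\mu(R)$. Dividing by $n\kappa$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:partition}
Suppose that the set of all inputs is partitioned into at most $K$ product sets, each of whose lists of scopes $h$-exposes at most $n/10$ edges of $M_j$. If $\ln K\le2^{-28}n/(4^hd^3)$, then every union $Q$ of parts satisfies $\mu(Q)\ge\mu_j(Q)-1/4$.
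\end{corollary}
\begin{proof}
Sum Lemma~\ref{lem:plant} over the parts in $Q$, and apply Lemma~\ref{lem:basic} and \eqref{eq:phi-sum}. Since $(1+2\lambda)\mu(Q)\le\mu(Q)+2\lambda$, this gives
\[
\mu(Q)\ \ge\ \mu_j(Q)-\frac1{10}-(2\lambda+2\lambda d)-\frac{2d^2}n-\frac6\lambda\sqrt{\frac{2d\cdot4^h\ln K}n}.
\]
Each of the last three terms is at most $1/20$. For the first, $2\lambda+2\lambda d\le4\lambda d=1/20$. For the second, $n\ge40d^2$. The square of the third is $460800\,d^34^h\ln K/n\le460800\cdot2^{-28}<1/400$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:tree}}

For a node $z$ of $\T$, let $c_j(z)$ be the number of edges of $M_j$ that are $h$-exposed by the scopes on the path from the root to $z$. This number is $0$ at the root and never decreases along a path. An edge that becomes exposed when a scope $S$ is added has an end in $S$. So, by (i), one arc increases $c_j$ by at most $n/20$.

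Let $E_j$ be the set of inputs that reach a leaf $z$ with $c_j(z)>n/20$. By (ii), $\sum_jc_j(z)\le dn/400$ at each leaf. Hence every input belongs to at most $d/20$ of the sets $E_j$, and
\begin{equation}\label{eq:few}
\frac1d\sum_{j=1}^d\mu(E_j)\le\frac1{20}.
\end{equation}

Now fix $j$. Stop every input at the first node $z$ on its path with $c_j(z)>n/20$, or at its leaf if there is no such node. No stopping node lies below another, and an input stops at such a node exactly when it reaches it. Thus the stopping nodes partition the inputs into at most $K$ product sets. Every stopping node satisfies $c_j(z)\le n/10$.

The set $Q_j=E_j\cup\T^{-1}(0)$ is a union of parts. It consists of the inputs that stop either at a node with $c_j(z)>n/20$ or at a $0$-leaf. By (iii) and Corollary~\ref{cor:partition},
\[
\mu(E_j)+\mu(\T^{-1}(0))\ \ge\ \mu(Q_j)\ \ge\ \mu_j(Q_j)-\frac14\ \ge\ \mu_j(\T^{-1}(0))-\frac14 .
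\]
Averaging over $j$ and using \eqref{eq:few} gives \eqref{eq:tree}.

Finally, suppose that a distribution over such trees computes $f_H$ with error at most $1/3$. Then the left side of \eqref{eq:tree} has expectation at most $1/3$. The right side has expectation at least $2/3-3/10>1/3$, a contradiction.\qed

%=============================================================================
\section{A lower bound for read-$k$-times programs}

The next lemma is the decomposition of Borodin, Razborov and Smolensky \cite{BRS93}. We arrange it as a tree because we need to consider prefixes of computations.

\begin{lemma}\label{lem:brs}
Let $L\ge1$ be an integer. A deterministic read-$k$-times program of size $s$ on $N$ Boolean variables is equivalent to a scope tree of depth at most $kN/L+1$ and outdegree at most $2s$. Its scopes have size at most $L$, and on every path each variable belongs to at most $k$ scopes.
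\end{lemma}
\begin{proof}
For nodes $z,r$ of the program, let $\vars(z,r)$ be the set of variables that label a node other than $r$ on some directed path from $z$ to $r$. As $r$ moves along a path starting at $z$, this set is initially empty and never shrinks. Call an arc $(r,r')$ reachable from $z$ an \emph{exit for $z$} if $|\vars(z,r)|<L$, and either $|\vars(z,r')|\ge L$ or $r'$ is a sink. If $z$ is not a sink, then every path from $z$ to a sink contains exactly one exit for $z$.

Each node of the tree is a copy of a node of the program. The root is a copy of the source, and copies of sinks are leaves with the same labels. A copy of any other node $z$ has one child for each exit $(r,r')$ for $z$, and this child is a copy of $r'$. The test on the arc asks whether the computation started at $z$ uses this exit. Its scope $S$ consists of $\vars(z,r)$ and the variable at $r$, so
\[
|S|\le L\qquad\text{and}\qquad S\subseteq\vars(z,r').
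\]
An input that passes the test makes queries only in $S$ between $z$ and $r'$. Any input that agrees with it on $S$ therefore passes as well, so the test depends only on $S$. The tree computes the same function as the program, and its outdegree is at most $2s$.

Consider a path in the tree whose nodes are copies of $z_0,\dotsc,z_t$. A variable belongs to at most $k$ of the sets $\vars(z_{i-1},z_i)$. Otherwise we could concatenate paths from $z_{i-1}$ to $z_i$ into one path that reads it more than $k$ times. This proves the claim about scopes. All these sets, except possibly the last, have size at least $L$. Hence $(t-1)L\le kN$.
\end{proof}

\begin{theorem}\label{th:readk}
Let $G$ be an expander with parameters $(n,d)$, where $d\ge(2000k)^2$ and $n\ge40d^2$. If $f_G$ has a randomized read-$k$-times program of size $s$, then
\[
\ln(2s)>\frac{2^{-28}\,n}{4^kd^4}.
\]
\end{theorem}
\begin{proof}
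Apply Lemma~\ref{lem:brs} to each program in the support, with $N=2n$ and
\[
L=\lfloor n/\sqrt d\rfloor\ge n/(2\sqrt d).
\]
The resulting trees have depth at most $4k\sqrt d+1\le d-1$, so they have at most $K=(2s)^d$ nodes.

We check the conditions of Theorem~\ref{th:tree} for $H=G$ and $h=k$. Condition (i) holds because $L\le n/20$. On each path no variable belongs to more than $k$ scopes, and so the scopes have total size at most $2kn$. By Lemma~\ref{lem:mixing} they $k$-expose at most $dn/800$ edges, which gives (ii). The trees compute $f_G$ with error at most $1/3$, so (iii) must fail. That is, $d\ln(2s)>2^{-28}n/(4^kd^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For every sufficiently large $t$ there is a prime congruent to $1$ modulo $4$ between $t$ and $2t$. Let $p$ be the least such prime with $p\ge(2000k)^2$, and let $q$ be the greatest with $q(q^2-1)\le N$. Then $p=\Theta(k^2)$ and $q=\Theta(N^{1/3})$. If $C$ is large enough, the assumption $N\ge Ck^{12}$ gives $q>p^2$.

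Theorem~\ref{th:lps} yields an expander $G$ with $d=p+1=\Theta(k^2)$ and $n=\Theta(N)$, where $40d^2\le n\le N/2$. Let $f$ be $f_G$ with $N-2n$ dummy variables. Part (a) is Theorem~\ref{th:upper} with $\ell=1$. Part (b) follows from Theorem~\ref{th:readk} after fixing the dummy variables.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
Apply Theorem~\ref{th:main} with $k=\lfloor\sqrt{\log N/\log\log N}\rfloor$. Then $k^2\log(2k)=O(\log N)$ and $4^kk^8=N^{o(1)}$. Programs with fewer readings are also read-$k$-times programs.
\end{proof}

\begin{remark}
The function $f_G$ has a deterministic read-$d$-times program of size $O(dn)$, which scans the matchings one after another. So the number of readings at which it becomes easy lies between $\Omega(\sqrt d)$ and $d$.
\end{remark}

%=============================================================================
\section{A lower bound for programs of linear length}

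In an unrestricted program, the two endpoints of a stage no longer confine its queries to a small set. As in \cite{BJS01}, we record the set of queried variables explicitly. The cost of doing so does not depend on $\ell$, while the number of nodes allowed by Theorem~\ref{th:tree} grows with $\ell$.

\begin{theorem}\label{th:length}
Let $G$ be an expander with parameters $(n,d)$, where $d\ge(2000k)^2$ and $n\ge40d^2$. Let $\ell=2^{30}d^4\,4^{1600k}$ and $N=2n$. Every randomized program for $F_{G,\ell}$ of length at most $kN$ has size greater than $2^N$.
\end{theorem}
\begin{proof}
Suppose that there is such a program of size $s\le2^N$. Let $L=\lfloor n/\sqrt d\rfloor$. We convert each deterministic program in the support into a scope tree on the Boolean variables of $f_{\ell G}$.

As before, the nodes of the tree are copies of nodes of the program, the root is a copy of the source, and the leaves are copies of sinks. A copy of any other node $z$ has a child for each pair $(S,z')$, where $S\subseteq U\cup V$ has size at most $L$ and $z'$ is a node of the program. This child is a copy of $z'$. Its test runs the program from $z$ for $L$ queries, or until a sink is reached. The test is passed if the set of variables queried is exactly $S$ and the run ends at $z'$. It depends only on the variables in $S$, so we take its scope to be the $\ell$ copies of $S$. Finally, we delete the nodes that no input reaches.

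Every remaining path is followed by some input. Hence the sets $S_1,\dotsc,S_t$ on it have total size at most $2kn$. Every stage but the last makes $L$ queries, so $t\le2kn/L+1\le d-1$. The outdegree is at most $2^Ns\le4^N$. The number $K$ of nodes therefore satisfies
\[
\ln K\le dN\ln4\le4dn.
\]

We apply Theorem~\ref{th:tree} with $h=1600k$ to $H=\ell G$, whose parameters are $(\ell n,d)$. Scopes have size at most $\ell L\le\ell n/20$, which gives (i).

By Lemma~\ref{lem:mixing}, at most $dn/800$ edges of $G$ lie inside one of the sets $S_i$ on a path. At most $2kn/h=n/800$ vertices belong to more than $h$ of these sets, and they meet at most $dn/800$ edges. An edge of $\ell G$ is $h$-exposed only if it is a copy of an edge of one of these two kinds. So at most $d\ell n/400$ edges are $h$-exposed, which gives (ii).

By the choice of $\ell$ we have $2^{-28}\ell n/(4^hd^3)=4dn$, which gives (iii). Thus the trees cannot compute $f_{\ell G}$ with error at most $1/3$, a contradiction.
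\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main-length}]
Fix a prime $p=\Theta(k^2)$ as in the proof of Theorem~\ref{th:main}, and let $q$ range over the primes congruent to $1$ modulo $4$ that exceed $p^2$. Take $F=F_{G,\ell}$, with $G$ from Theorem~\ref{th:lps} and $\ell=2^{O(k)}$ from Theorem~\ref{th:length}. Part (a) is Theorem~\ref{th:upper}, and part (b) is Theorem~\ref{th:length}.
\end{proof}

\begin{remark}
In an \emph{oblivious} program the sequence of queried variables does not depend on the input, so the sets $S_i$ need not be recorded. The trees above then have at most $s^d$ nodes, and the same proof works with $\ell=1$. It shows that randomized oblivious Boolean programs of length $kN$ for $f_G$ have size $2^{\Omega_k(N)}$.
\end{remark}

%=============================================================================
\end{document}
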